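\documentclass[12pt]{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\dist{\operatorname{dist}}
\def\sd{\mathbin{\triangle}}

\title{The dimension of two distant levels\\ of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dim(a,b;n)$ be the dimension of the poset formed by the $a$-subsets and the $b$-subsets of an $n$-set. In response to a question of Trotter, F\"uredi ({\em Order}, 1994) proved that $\dim(k,n-k;n)=n-2$ for $3\leq k<\frac17n^{1/3}$. We extend this equality to $3\leq k\leq(\frac14-o(1))n$, a range that is optimal up to a factor $\frac43$. More generally, the dimension is $n-2$ for any two levels $3\leq a<b\leq n-3$ with $b-a\geq(\frac12+o(1))n$, and the constant $\frac12$ is best possible. We also determine the dimension up to an additive constant whenever $b-a$ is linear in $n$, and asymptotically whenever $(b-a)/\sqrt n$ tends to infinity, for every position of the two levels.
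\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The {\em dimension} of a poset, introduced by Dushnik and Miller~\cite{DuMi41}, is the smallest number of linear orders whose intersection is the poset. One of the oldest problems about this parameter is its computation for two levels of the Boolean lattice. Given integers $1\leq a<b\leq n-1$, let $\B(a,b;n)$ be the collection of all subsets of $[n]=\{1,\ldots,n\}$ of cardinality $a$ or $b$, ordered by inclusion, and let $\dim(a,b;n)$ be its dimension. This number is at most $n$. The problem is discussed in the book by Trotter~\cite{Tr92} and in a survey by Kierstead~\cite{Ki99}. The exact results obtained so far need one of the levels to be close to an end of the lattice, and the purpose of this paper is to remove this restriction. \\

In 1950, Dushnik~\cite{Du50} computed $\dim(1,b;n)$ for all $b\geq2\sqrt n$. When $b$ is much larger than $\sqrt n$, his formula gives a value close to $n-n/b$. Hurlbert, Kostochka, and Talysheva~\cite{HuKoTa94} studied the case $a=2$, and proved in particular that $\dim(2,n-2;n)=n-1$ for $n\geq5$. Trotter asked about the dimension of two symmetric levels in general, and F\"uredi~\cite{Fu94} showed with tools from extremal set theory that
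$$\dim(k,n-k;n)=n-2\qquad\mbox{for $3\leq k<\tfrac17n^{1/3}$.}$$
Our first result extends this equality to values of $k$ that are linear in $n$, and to levels that are not symmetric.

\begin{corollary}\label{cor:n-2}
If $a\geq3$, $b\leq n-3$, and $b-a\geq\frac n2+100\sqrt{n\ln n}$, then $\dim(a,b;n)=n-2$. In particular,
$$\dim(k,n-k;n)=n-2\qquad\mbox{for $3\leq k\leq\tfrac n4-50\sqrt{n\ln n}$.}$$
\end{corollary}

The term $n/2$ cannot be replaced by $cn$ with $c<1/2$, and the term $n/4$ cannot be replaced by $cn$ with $c>1/3$, see Section~\ref{subsec:sharp}. We also exhibit, for every fixed integer $s\geq2$, a region containing a positive proportion of all pairs $(a,b)$ in which the dimension is exactly $n-s$ (Corollary~\ref{cor:exact}). \\

For two levels in arbitrary position, much less was known. The sets containing $a-1$ prescribed elements form a copy of $\B(1,b-a+1;n-a+1)$, to which Dushnik's formula can be applied, and one can argue in the same way with the complements. The resulting lower bound loses $\min(a,n-b)$, which is linear in $n$ when both levels are far from the ends of the lattice. We are not aware of an earlier bound that avoids a linear loss in this case. It turns out that the difference between $n$ and the dimension is governed by the distance between the levels, wherever they lie.

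\begin{corollary}\label{cor:order}
If $d=b-a>200\sqrt{n\ln n}$, then
$$\left\lfloor\frac{n}{d+\sqrt n+2}\right\rfloor\;\leq\; n-\dim(a,b;n)\;\leq\;\frac{\big(\sqrt a+\sqrt{n-b}\big)^2}{d-200\sqrt{n\ln n}}+2.$$
\end{corollary}

The numerator on the right is at most $2n$. Hence $\dim(a,b;n)=n-O(1)$ when $d$ is linear in $n$. When $d=o(n)$ and $d/\sqrt{n\ln n}\to\infty$, the difference $n-\dim(a,b;n)$ lies between $(1-o(1))n/d$ and $(2+o(1))n/d$. The lower bounds on the dimension in both corollaries are special cases of a single inequality, Theorem~\ref{thm:main}, which is our main result and is proved in Section~\ref{sec:main}. \\

Hurlbert, Kostochka, and Talysheva~\cite{HuKoTa94} also proved that $\dim(2,b;n)=(1-o(1))n$ when $b/\sqrt n\to\infty$. In Section~\ref{sec:asympt}, we show that $\dim(a,b;n)=(1-o(1))n$ for all $a$ and $b$ such that $(b-a)/\sqrt n\to\infty$ (Theorem~\ref{thm:asympt}). This condition is optimal up to a factor of order $\sqrt{\ln n}$, since Brightwell, Kierstead, Kostochka, and Trotter~\cite{BKKT94} proved that $\dim(a,b;n)=O((b-a)^2\ln n)$. \\

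The outline of our proofs is that of Dushnik's counting argument. For $a=1$, every linear extension has a highest singleton, and if there are few extensions, then several singletons are highest in none of them. For large $a$, there is no evident substitute for the highest singleton. In Section~\ref{sec:best}, we obtain one by asking which element is the best one to add to a random set. For a given extension, at most one element is almost always the answer when it is available. Concentration of measure shows that any other element can be made to lose by a small change of the random set, and the same change serves many extensions at once.

Section~\ref{sec:tools} collects the standard facts that we need. Section~\ref{sec:upper} contains the constructions, the proofs of the corollaries, and the cases that remain open. We have not tried to optimize the numerical constants.

\section{Basic tools}\label{sec:tools}

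Throughout the paper, $a$, $b$, and $n$ are integers such that $1\leq a<b\leq n-1$, and we set
$$d=b-a\qquad\mbox{and}\qquad\Delta=\sqrt{n\ln n}.$$
We write $Y+i$ for $Y\cup\{i\}$ and $Y-i$ for $Y\setminus\{i\}$, whether or not $i$ belongs to $Y$. The symmetric difference of $X$ and $Y$ is denoted by $X\sd Y$. Complementation reverses inclusion, and thus
\begin{equation}\label{eq:dual}
\dim(a,b;n)=\dim(n-b,n-a;n).
\end{equation}

\subsection{Realizers}

It is convenient to order all subsets of $[n]$. An {\em extension} is a linear order on $2^{[n]}$ that extends inclusion. A {\em realizer} is a family $(<_e)_{e\in[N]}$ of extensions with the following property: for every $a$-set $A$ and every $b$-set $B$ such that $A\not\subseteq B$, there is an $e$ with $B<_eA$. We often identify an extension with its index $e$.

\begin{lemma}\label{lem:realizer}
The minimum size of a realizer is $\dim(a,b;n)$.
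\end{lemma}

\begin{proof}
A linear extension of an induced subposet can always be completed to a linear extension of the whole poset. Linear orders whose intersection is $\B(a,b;n)$ therefore provide a realizer.

Conversely, consider a realizer and two members $U,V$ of $\B(a,b;n)$ with $U\not\subseteq V$. Take $j\in U\setminus V$, an $a$-set $A$ with $j\in A\subseteq U$, and a $b$-set $B$ with $V\subseteq B\subseteq[n]-j$. For some $e$, we have $V\leq_eB<_eA\leq_eU$. The intersection of the orders $<_e$ on $\B(a,b;n)$ is thus the inclusion order.
\end{proof}

Let $X$ and $F$ be subsets of $[n]$ and let $j\in F$. The elements of $F$ should be seen as those on which we are free to modify $X$. The triple $(X,F,j)$ {\em neutralizes} the extension $e$ if there are a set $Y\subseteq[n]$ and an element $i\in F-j$ such that
\begin{equation}\label{eq:neutral}
X\sd Y\subseteq F,\qquad i,j\notin Y,\qquad\mbox{and}\qquad Y+j<_eY+i.
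\end{equation}

\begin{lemma}\label{lem:neutral}
If $|X\setminus F|\geq a$ and $|X\cup F|\leq b$, then $(X,F,j)$ cannot neutralize all extensions of a realizer.
\end{lemma}

\begin{proof}
Choose an $a$-set $A$ and a $b$-set $B$ such that
$$j\in A\subseteq(X\setminus F)+j\qquad\mbox{and}\qquad(X\cup F)-j\subseteq B\subseteq[n]-j.$$
We have $A\not\subseteq B$. If $Y$ and $i$ satisfy~\eqref{eq:neutral}, then $A\subseteq Y+j$ and $Y+i\subseteq B$, which gives $A<_eB$. An extension $e$ with $B<_eA$ is hence not neutralized.
\end{proof}

\subsection{Concentration}

A {\em $p$-random set} is a subset $X$ of $[n]$ that contains each element independently with probability $p$. We use the following case of the bounded differences inequality.

\begin{theorem}[McDiarmid~\cite{Mc89}]\label{thm:mcd}
Let $h:2^{[n]}\rightarrow\mathbb{R}$ be such that $|h(Y+i)-h(Y-i)|\leq1$ for all $Y$ and $i$, and let $X$ be a $p$-random set. For every $t\geq0$, each of the events $h(X)\geq\EE\,h(X)+t$ and $h(X)\leq\EE\,h(X)-t$ has probability at most $\exp(-2t^2/n)$.
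\end{theorem}

For a nonempty family $\F\subseteq2^{[n]}$, let $\dist(X,\F)=\min\{|X\sd Z|:\;Z\in\F\}$. The next statement is a form of the classical blowing-up lemma, see for instance~\cite{Ma86}.

\begin{lemma}\label{lem:blowup}
Let $X$ be a $p$-random set and suppose that $\PP(X\in\F)\geq\eta>0$. Then
$$\EE\dist(X,\F)\leq\sqrt{\tfrac n2\ln\tfrac1\eta}.$$
Moreover, if $\eta=n^{-3}$, then $\PP\big(\dist(X,\F)>\frac52\Delta\big)\leq n^{-3}$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:mcd} applies to $h=\dist(\cdot,\F)$. With $m=\EE\,h(X)$, it gives $\eta\leq\PP(h(X)\leq0)\leq\exp(-2m^2/n)$, which is the first assertion. If $\eta=n^{-3}$, then $m\leq\frac54\Delta$, and the second assertion follows from the same theorem with $t=\frac54\Delta$.
\end{proof}

\section{The best element to add to a random set}\label{sec:best}

In this section, $(<_e)_{e\in[N]}$ is a family of extensions and $X$ is a $p$-random set with $0<p\leq\frac12$. For a proper subset $Y$ of $[n]$, let $g_e(Y)$ be the element $i\notin Y$ for which $Y+i$ is largest with respect to $<_e$. For $j\in[n]$, define
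$$q_e(j)=\PP\big(g_e(X-j)=j\big).$$

\begin{lemma}\label{lem:q}
The following properties hold for every extension $e$.
\begin{itemize}
\item[(i)] $\sum_{j\in[n]}q_e(j)\leq2$.
\item[(ii)] If $i\neq j$, then $\PP\big(g_e(X-i-j)\neq i\big)\leq2(1-q_e(i))$.
\item[(iii)] At most one element $j$ satisfies $q_e(j)>\frac34$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $X-j$ is independent of the event $j\notin X$. The event ``$j\notin X$ and $g_e(X)=j$'' has therefore probability $(1-p)q_e(j)\geq\frac12q_e(j)$. These events are pairwise disjoint as $j$ varies, and (i) follows.

The distribution of $X-i-j$ is that of $X-i$ conditioned on $j\notin X$, an event of probability at least $\frac12$. This proves (ii).

If two distinct elements $i$ and $j$ satisfied the inequality in (iii), then by (ii) the element $g_e(X-i-j)$ would be equal to each of them with probability larger than $\frac12$, which is impossible.
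\end{proof}

Given $j\in[n]$ and $G\subseteq[N]$, define
$$\F(j,G)=\big\{Z\subseteq[n]:\;g_e(Z-j)\neq j\;\mbox{ for all $e\in G$}\big\}.$$
The next lemma will allow us to handle many extensions with few applications of Lemma~\ref{lem:blowup}.

\begin{lemma}\label{lem:groups}
Let $j\in[n]$, $E\subseteq[N]$, $w\geq1$, and $0<\eta\leq\frac12$. Suppose that $\sum_{e\in E}q_e(j)\leq w$ and that $q_e(j)\leq1-\eta$ for all $e\in E$. Then $E$ can be partitioned into at most $4w$ parts in such a way that $\PP(X\in\F(j,G))\geq\eta$ for every part $G$.
\end{lemma}

\begin{proof}
Call $\sum_{e\in G}q_e(j)$ the weight of $G$. Start with the partition of $E$ into singletons, and merge two parts as long as there are two parts whose weights add up to at most $\frac12$. In the end, each part is a singleton or has weight at most $\frac12$. In both cases its weight is at most $1-\eta$, and the union bound gives the required probability. If there are $m\geq2$ parts, then any two of them have a total weight larger than $\frac12$. Averaging over all pairs of parts, we get $2w/m>\frac12$, that is, $m<4w$.
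\end{proof}

For a nonempty set $J\subseteq[n]$, let $f_e(X,J)$ be the element $j\in J$ for which $(X\setminus J)+j$ is largest with respect to $<_e$. We have two ways of neutralizing an extension. They are deterministic and apply to every value of $X$.

\begin{lemma}\label{lem:twoways}
Let $j\in J\subseteq F\subseteq[n]$. The triple $(X,F,j)$ neutralizes $e$ in each of the following cases:
\begin{itemize}
\item[(i)] $f_e(X,J)\neq j$,
\item[(ii)] there is a set $Z$ such that $X\sd Z\subseteq F$ and $g_e(Z-j)\in F-j$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:neutral} is satisfied by $Y=X\setminus J$ and $i=f_e(X,J)$ in the first case, and by $Y=Z-j$ and $i=g_e(Z-j)$ in the second one.
\end{proof}

\section{The asymptotic value of the dimension}\label{sec:asympt}

We begin with a bound that needs no assumption on the levels. Its proof is a simplified version of that of the main theorem.

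\begin{theorem}\label{thm:asympt}
For all $1\leq a<b\leq n-1$, we have
$$\dim(a,b;n)\geq\left(1-\frac{40\sqrt n}{b-a}\right)n.$$
\end{theorem}

\begin{proof}
By~\eqref{eq:dual}, we may assume that $a+b\leq n$. Let $X$ be a $p$-random set with $p=\frac{a+b}{2n}$. Suppose that there is a realizer of size $N=n-s$ with $s>40n^{3/2}/d$. Note that $s>40\sqrt n$.

By Lemma~\ref{lem:q}(iii), at least $s$ elements $j$ satisfy $q_e(j)\leq\frac34$ for all $e$. By Lemma~\ref{lem:q}(i), at most $s/2$ elements $j$ satisfy $\sum_eq_e(j)>4n/s$. We can thus choose a set $J$ of $\lceil\sqrt n\rceil$ elements that have the first property and not the second one. For $j\in J$, let $E_j=\{e\in[N]:\;f_e(X,J)=j\}$. These random sets partition $[N]$, so we can fix an element $j\in J$ with $\EE|E_j|\leq\sqrt n$.

Apply Lemma~\ref{lem:groups} to this $j$, with $E=[N]$, $w=4n/s$, and $\eta=\frac14$. We get at most $16n/s$ parts. For each part $G$, let $Z_G$ be a member of $\F(j,G)$ closest to $X$. Lemma~\ref{lem:blowup} gives $\EE|X\sd Z_G|\leq\sqrt n$. Define
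$$F=J\;\cup\;\bigcup_G\Big((X\sd Z_G)\cup\big\{g_e(Z_G-j):\;e\in G\cap E_j\big\}\Big).$$
For every value of $X$, the triple $(X,F,j)$ neutralizes all extensions: those outside $E_j$ by Lemma~\ref{lem:twoways}(i), and those in $E_j$ by Lemma~\ref{lem:twoways}(ii).

The variance of $|X|$ is at most $n/4$. Consequently,
$$\EE\Big(|F|+\big||X|-pn\big|\Big)\leq\lceil\sqrt n\rceil+\frac{16n}{s}\sqrt n+\sqrt n+\frac{\sqrt n}2\leq\frac{20n^{3/2}}s<\frac d2.$$
For some value of $X$, we have thus $|X\setminus F|\geq pn-\frac d2=a$ and $|X\cup F|\leq pn+\frac d2=b$. This contradicts Lemma~\ref{lem:neutral}.
\end{proof}

\section{The main lower bound}\label{sec:main}

\subsection{The statement}

\begin{theorem}\label{thm:main}
Let $x$ and $y$ be positive integers. If
$$b-a\;\geq\;\frac ax+\frac{n-b}y+200\sqrt{n\ln n},$$
then $\dim(a,b;n)\geq n-x-y$.
\end{theorem}

When $s$ is bounded, the proof of Theorem~\ref{thm:asympt} uses far too many parts. To avoid this, we set aside extensions for which some $q_e(i)$ is extremely close to $1$. Such an extension is neutralized simply by putting $i$ in $F$. The more extensions remain, the more candidates there are for $j$, and a bounded number of parts is then always sufficient.

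\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We start with some normalizations. The assumption implies that $n>200\Delta$. Hence $n>40000$ and $\sqrt n\leq\Delta/2$. If $x$ or $y$ exceeds $\lceil\sqrt n\rceil$, we replace it by $\lceil\sqrt n\rceil$. This strengthens the conclusion, and it increases $\frac ax+\frac{n-b}y$ by at most $2\sqrt n\leq\Delta$. We have now
$$x,y\leq\sqrt n+1\qquad\mbox{and}\qquad d\geq\frac ax+\frac{n-b}y+199\Delta.$$
Since $a+(n-b)=n-d$, there is a $p\in(0,1)$ such that
\begin{equation}\label{eq:p}
pn\geq\frac{x+1}x\,a+87\Delta\qquad\mbox{and}\qquad(1-p)n\geq\frac{y+1}y\,(n-b)+87\Delta.
\end{equation}
Because of~\eqref{eq:dual}, we can exchange $(a,x,p)$ with $(n-b,y,1-p)$, and we assume from now on that $p\leq\frac12$. The numbers $q_e(j)$ are defined with this value of $p$.

Suppose for a contradiction that there is a realizer $(<_e)_{e\in[N]}$ with $N\leq n-x-y-1$. An element $i$ is a {\em leader} if $q_e(i)>1-n^{-3}$ for some $e$. Let $I$ be the set of leaders, and choose for each $i\in I$ an extension $e(i)$ for which this inequality holds. By Lemma~\ref{lem:q}(iii), the extensions $e(i)$ are pairwise distinct. Set
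$$E=[N]\setminus\{e(i):\;i\in I\},\qquad u=|E|=N-|I|,\qquad r=\left\lfloor u/\sqrt n\right\rfloor.$$

\begin{claim}\label{claim:J}
There is a set $J\subseteq[n]\setminus I$ of cardinality $x+y+r+1$ such that $\sum_{e\in E}q_e(j)\leq4$ for all $j\in J$.
\end{claim}

\begin{proof}[Proof of the claim]
The set $[n]\setminus I$ has $n-N+u\geq x+y+1+u$ elements. By Lemma~\ref{lem:q}(i), we have $\sum_{j\in[n]}\sum_{e\in E}q_e(j)\leq2u$, so the inner sum exceeds $4$ for at most $u/2$ elements $j$. At least $x+y+1+u/2$ elements of $[n]\setminus I$ remain, and $u/2\geq r$.
\end{proof}

Fix such a set $J$. An element $j\in J$ is not a leader, so $q_e(j)\leq1-n^{-3}$ for all $e$. Lemma~\ref{lem:groups} with $w=4$ and $\eta=n^{-3}$ provides for each $j\in J$ a partition $\Pi_j$ of $E$ into at most $16$ parts, such that a $p$-random set belongs to $\F(j,G)$ with probability at least $n^{-3}$ for every $G\in\Pi_j$. Note that $I$, $J$, and the partitions $\Pi_j$ are not random.

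\begin{claim}\label{claim:X}
There is a set $X\subseteq[n]$ with the following properties:
\begin{itemize}
\item[(a)] $\big||X|-pn\big|\leq\Delta$,
\item[(b)] $g_{e(i)}(X-i-j)=i$ for all $i\in I$ and all $j\in J$,
\item[(c)] $\dist(X,\F(j,G))\leq\frac52\Delta$ for all $j\in J$ and all $G\in\Pi_j$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the claim]
Take a $p$-random set $X$. By Theorem~\ref{thm:mcd}, property (a) fails with probability at most $2n^{-2}$. By Lemma~\ref{lem:q}(ii), each of the at most $n^2$ equalities in (b) fails with probability at most $2n^{-3}$. By Lemma~\ref{lem:blowup}, each of the at most $16n$ inequalities in (c) fails with probability at most $n^{-3}$. These probabilities add up to at most $2n^{-1}+18n^{-2}<1$.
\end{proof}

Fix such a set $X$. For $j\in J$, define
$$I_j=\{i\in I:\;f_{e(i)}(X,J)=j\}\qquad\mbox{and}\qquad E_j=\{e\in E:\;f_e(X,J)=j\}.$$

\begin{claim}\label{claim:j}
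There is an element $j\in J$ such that
$$|I_j\cap X|\leq\frac{|X|}{x+1},\qquad|I_j\setminus X|\leq\frac{n-|X|}{y+1},\qquad\mbox{and}\qquad|E_j|\leq\sqrt n.$$
\end{claim}

\begin{proof}[Proof of the claim]
The sets $I_j$ are pairwise disjoint. Hence the first inequality fails for at most $x$ elements of $J$, and the second one for at most $y$ of them. The sets $E_j$ are pairwise disjoint as well, and $(r+1)\sqrt n>u$, so the third inequality fails for at most $r$ elements. It remains to recall that $|J|=x+y+r+1$.
\end{proof}

Fix such an element $j$. Using (c), choose for each $G\in\Pi_j$ a set $Z_G\in\F(j,G)$ with $|X\sd Z_G|\leq\frac52\Delta$. Define
$$F_0=J\;\cup\;\bigcup_{G\in\Pi_j}\Big((X\sd Z_G)\cup\big\{g_e(Z_G-j):\;e\in G\cap E_j\big\}\Big)\qquad\mbox{and}\qquad F=F_0\cup I_j.$$

\begin{claim}\label{claim:all}
The triple $(X,F,j)$ neutralizes every extension of the realizer.
\end{claim}

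\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:twoways}(i), we only have to consider the extensions $e$ with $f_e(X,J)=j$. There are two kinds of them.

Suppose first that $e=e(i)$ with $i\in I_j$, and let $Z=X-i$. We have $X\sd Z\subseteq\{i\}\subseteq F$, and $g_e(Z-j)=i$ by (b). Since $i\neq j$, Lemma~\ref{lem:twoways}(ii) applies.

Suppose now that $e\in E_j$, and let $G$ be the part of $\Pi_j$ containing $e$. By construction, $F$ contains the set $X\sd Z_G$ and the element $g_e(Z_G-j)$. This element differs from $j$ because $Z_G\in\F(j,G)$. Lemma~\ref{lem:twoways}(ii) applies again.
\end{proof}

It remains to check the cardinalities. We have $|J|\leq3\sqrt n+3$, and thus
$$|F_0|\leq(3\sqrt n+3)+16\cdot\tfrac52\Delta+\sqrt n\leq43\Delta.$$
Claim~\ref{claim:j}, property (a), and the first inequality in~\eqref{eq:p} give
$$|X\setminus F|\geq\frac x{x+1}|X|-43\Delta\geq\frac x{x+1}\left(\frac{x+1}x\,a+86\Delta\right)-43\Delta\geq a.$$
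With the second inequality in~\eqref{eq:p}, we get in the same way
$$n-|X\cup F|\geq\frac y{y+1}\big(n-|X|\big)-43\Delta\geq n-b.$$
Together with Claim~\ref{claim:all}, these two inequalities contradict Lemma~\ref{lem:neutral}.
\end{proof}

\section{Upper bounds and exact values}\label{sec:upper}

\subsection{A construction}

The upper bounds come from lexicographic orders, in the spirit of Dushnik's construction~\cite{Du50}. We claim no novelty for this idea; in particular, the bound $n-2$ for symmetric levels appears in~\cite{Fu94}.

\begin{proposition}\label{prop:upper}
Let $s\geq0$ and $y\geq1$ be integers.
\begin{itemize}
\item[(i)] If $n\geq s(d+s+2)$, then $\dim(a,b;n)\leq n-s$.
\item[(ii)] If $a\geq y+2$ and $n\geq y(b+2)+1$, then $\dim(a,b;n)\leq n-y-1$.
\end{itemize}
\end{proposition}

\begin{proof}
The case $s=0$ of (i) is the trivial bound. In the other cases, we choose a nonempty set $J\subseteq[n]$ and two maps $\alpha,\beta:[n]\setminus J\rightarrow J$, to be specified below. For $i\notin J$, define
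$$\varphi_i(Y)=\left\{\begin{array}{ll}
2+|Y\cap\{\alpha(i)\}| & \mbox{if $i\in Y$,}\\
|Y\cap\{\beta(i)\}| & \mbox{if $i\notin Y$.}
\end{array}\right.$$
This map is nondecreasing for inclusion. Sorting the sets by $\varphi_i$, then by cardinality, and then arbitrarily, we get an extension. To prove that these $n-|J|$ extensions form a realizer, consider an $a$-set $A$ and a $b$-set $B$ with $A\not\subseteq B$. If $A\setminus B$ contains an element $i\notin J$, then $\varphi_i(A)>\varphi_i(B)$. We assume thus that $A\setminus B\subseteq J$, and we pick $j\in A\setminus B$. It is enough to find an element $i\notin J$ such that
\begin{equation}\label{eq:helper}
\big(i\in A\cap B\;\mbox{ and }\;\alpha(i)=j\big)\qquad\mbox{or}\qquad\big(i\notin A\cup B\;\mbox{ and }\;\beta(i)=j\big),
\end{equation}
since then $\varphi_i(A)=\varphi_i(B)+1$.

For (i), let $|J|=s$ and let $\alpha=\beta$ take each value in $J$ at least $d+s+1$ times. We have $|B\setminus A|=d+|A\setminus B|\leq d+s$, so there is an $i\notin B\setminus A$ with $\alpha(i)=j$. As $i\notin J$, this element is not in $A\setminus B$ either, and~\eqref{eq:helper} holds.

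For (ii), let $J=\{j_0,j_1,\ldots,j_y\}$, let $\alpha$ be constant equal to $j_0$, and let $\beta$ take each of the values $j_1,\ldots,j_y$ at least $b+1$ times. If $j=j_0$, take any $i\in A\setminus J$, which exists because $a>|J|$. It belongs to $A\cap B$. If $j\neq j_0$, take an $i\notin B$ with $\beta(i)=j$. It does not belong to $A$, because $A\setminus B\subseteq J$. In both cases~\eqref{eq:helper} holds.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:n-2}]
The upper bound is Proposition~\ref{prop:upper}(ii) with $y=1$. The assumption on $b-a$ can be written $d\geq a+(n-b)+200\Delta$, so the lower bound is Theorem~\ref{thm:main} with $x=y=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The integer $s=\lfloor n/(d+\sqrt n+2)\rfloor$ is at most $\sqrt n$. It satisfies therefore the condition of Proposition~\ref{prop:upper}(i), which gives the first inequality. For the second one, set $\sigma=\sqrt a+\sqrt{n-b}$ and $d'=d-200\Delta$, and let
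$$x=\left\lceil\frac{\sigma\sqrt a}{d'}\right\rceil\qquad\mbox{and}\qquad y=\left\lceil\frac{\sigma\sqrt{n-b}}{d'}\right\rceil.$$
We have $\frac ax+\frac{n-b}y\leq d'$ and $x+y\leq\sigma^2/d'+2$, and Theorem~\ref{thm:main} applies.
\end{proof}

The two bounds also meet at values other than $n-2$.

\begin{corollary}\label{cor:exact}
Let $y$ be a positive integer. If $a\geq y+2$ and
$$\frac{n+2ya}{y+1}+200\sqrt{n\ln n}\;\leq\; b\;\leq\;\frac{n-1}y-2,$$
then $\dim(a,b;n)=n-y-1$.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}(ii). The lower bound on $b$ implies that $y(b-2a-200\Delta)\geq n-b$, which is the condition of Theorem~\ref{thm:main} with $x=1$.
\end{proof}

\subsection*{Remark}
The second half of the proof of Lemma~\ref{lem:realizer} applies to any two sets $U$ and $V$ with cardinalities between $a$ and $b$. All our results therefore remain true if some or all of the intermediate levels are added to $\B(a,b;n)$.

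\subsection{Sharpness and remaining questions}\label{subsec:sharp}

Take $n$ large, $a=4$, and $b=\lfloor(n-5)/2\rfloor$. Then $b-a\geq n/2-7$, while Proposition~\ref{prop:upper}(ii) with $y=2$ gives $\dim(a,b;n)\leq n-3$. The condition on $b-a$ in Corollary~\ref{cor:n-2} is thus optimal, except possibly for its second-order term.

For symmetric levels, Proposition~\ref{prop:upper}(i) with $s=3$ gives $\dim(k,n-k;n)\leq n-3$ when $n/3+3\leq k<n/2$. The largest $k$ such that $\dim(k,n-k;n)=n-2$ lies hence between $(\frac14-o(1))n$ and $n/3+3$. We do not know the right constant. When $k/n$ tends to a limit in $(\frac14,\frac12)$, our results determine the dimension only up to an additive constant.

Finally, consider the range where $d=o(n)$ and $d/\sqrt{n\ln n}\to\infty$. If $a=o(n)$ or $n-b=o(n)$, then Corollary~\ref{cor:order} gives $n-\dim(a,b;n)=(1+o(1))n/d$. For two levels near the middle of the lattice, its two bounds differ by a factor $2$, and we leave open whether the same formula holds there.

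\end{document}
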